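\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathrm{RN}}
\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}

\title[A short proof of the rigidity of Furstenberg entropy]{A short proof of the rigidity of Furstenberg entropy under ucp maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou showed that Furstenberg entropy is monotone under state preserving bimodular ucp maps between stationary W$^*$-extensions, and that for finite entropy, equality holds exactly when the map identifies the Radon-Nikodym factors. We derive this theorem, and its version for quasi-factor maps of locally compact groups, from one Hilbert space inequality proved by completing a square. The argument does not need stationarity. It also bounds the entropy difference from below in terms of the two modular flows.
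\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a locally compact second countable group and $\mu\in\prob(G)$. The Furstenberg entropy $h_\mu(X,\nu_X)$ of a nonsingular $G$-space depends only on its Radon-Nikodym cocycle. It can therefore be computed on the factor generated by this cocycle, the Radon-Nikodym factor $X_\RN$ of \cite{KV83,NZ00}. For stationary spaces of finite entropy, Nevo and Zimmer \cite{NZ00} showed that a factor map loses no entropy precisely when it leaves the Radon-Nikodym factor unchanged.

Let $(M,\tau)$ be a tracial von Neumann algebra. In the theory of Das and Peterson \cite{DP22}, the measure $\mu$ is replaced by a normal hyperstate $\varphi$ on $B(L^2(M))$, and a $G$-space by a W$^*$-extension $(\CA,\varphi_\CA)$ of $(M,\tau)$. Zhou defined the Radon-Nikodym factor $\CA_\RN$ in this setting and proved the analogue of the Nevo-Zimmer result for inclusions \cite[Theorem 3.6]{Zho24}. The main theorem of \cite{Zho25} extends this from inclusions to ucp maps; see \cite{JLS26} for a recent application. We give a short proof of that theorem, in the following form. Definitions are recalled in Section \ref{sec:prelim}.

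\begin{letterthm}[Theorem \ref{thm:nc}]\label{thm:A}
Let $\varphi$ be a normal generating hyperstate, and let $\CP:(\CA,\varphi_\CA)\to(\CB,\varphi_\CB)$ be a state preserving $M$-bimodular ucp map of W$^*$-extensions of $(M,\tau)$. Then
$$h_\varphi(\CA,\varphi_\CA)\leq h_\varphi(\CB,\varphi_\CB).$$
When the right side is finite, the two sides are equal if and only if $\CP$ restricts to a $*$-isomorphism of $\CA_\RN$ onto $\CB_\RN$.
\end{letterthm}

The same argument applies to groups. We write $\pi_X:X\to X_\RN$ for the factor map.

\begin{letterthm}[Theorems \ref{thm:ucpG} and \ref{thm:quasi}]\label{thm:B}
Suppose that the support of $\mu$ generates a dense subgroup of $G$. Let $(X,\nu_X)$ and $(Y,\nu_Y)$ be nonsingular $G$-spaces and let $\beta:Y\to\prob(X)$ be a quasi-factor map. Then
$$h_\mu(X,\nu_X)\leq h_\mu(Y,\nu_Y).$$
When the right side is finite, the two sides are equal if and only if there is a measure preserving $G$-isomorphism $\beta_\RN:Y_\RN\to X_\RN$ such that $(\pi_X)_*\beta_y=\delta_{\beta_\RN(\pi_Y(y))}$ for almost every $y$.
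\end{letterthm}

These statements contain Theorems A and B of \cite{Zho25}. There it is also assumed that the extensions and spaces are stationary, that $\varphi$ is regular and strongly generating, and that $\mu$ is admissible.

The proof in \cite{Zho25}, the only earlier one we know, first replaces $\varphi$ by an average of its convolution powers, using additivity of entropy. It then applies inequalities for fractional powers to both the modular operators and their inverses. Equality is carried through several limits and differentiations of unbounded operator functions, and the proof ends with an appeal to \cite[Theorem 3.6]{Zho24}. None of these steps is needed here. Our proof has two parts.
\begin{enumerate}
\item Completing a square shows that the entropy difference dominates an integral of squared distances between resolvents of the modular operators. Monotonicity follows. In the case of equality, $\CP$ intertwines the modular flows on the elements $z_k\in M$ that define $\varphi$.
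\item The modular orbits of the $z_k$ then lie in the multiplicative domain of $\CP$. These orbits already generate $\CA_\RN$, so there is no need to convolve, and hence no need for stationarity.
\end{enumerate}

The technique in (1) comes from the theory of relative entropy, and we do not claim it as new. The Furstenberg entropy is a sum of quasi-entropies in the sense of Petz \cite{Pet85}. The route from equality of entropies through resolvents to imaginary powers and the multiplicative domain is that of Petz's sufficiency theorem \cite{Pet86,Pet88}; see \cite{Hia23} for quasi-entropies of matrices. The quadratic forms we use are those behind Kosaki's variational formula \cite{Kos86}. Keeping the square as a remainder is the device of Carlen and Vershynina \cite{CV20}, who work with isometries in finite dimensions. Our contribution is to see that this device, combined with (2), proves all of Zhou's theorem. We use no result of these papers, and Lemma \ref{lem:key} proves what we need from scratch.

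The remainder in (1) can also be expressed through the modular flows $\sigma^\CA$ and $\sigma^\CB$. This gives an estimate in the spirit of the recovery bounds in \cite{CV20,FH20}. It plays no role in the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\begin{letterthm}[Theorem \ref{thm:stab}]\label{thm:C}
In the setting of Theorem \ref{thm:A}, write $\varphi=\sum_k\lag\,\cdot\,\hat z_k,\hat z_k\rag$ with $z_k\in M$. Then
$$h_\varphi(\CB,\varphi_\CB)\geq h_\varphi(\CA,\varphi_\CA)+\frac{\pi}{2}\int_\R\sum_k\big\|\CP(\sigma^\CA_t(z_k))-\sigma^\CB_t(z_k)\big\|_{\varphi_\CB}^2\,\frac{\dd t}{\sinh^2\pi t}.$$
\end{letterthm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperstates and W$^*$-extensions}\label{sub:ext}
A \textbf{hyperstate} is a state on $B(L^2(M))$ that extends $\tau$. By \cite[Proposition 2.8]{DP22}, a normal hyperstate can be written as
$$\varphi=\sum_k\lag\,\cdot\,\hat z_k,\hat z_k\rag,\qquad z_k\in M,\qquad \sum_k\tau(z_k^*z_k)=1.$$
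It is \textbf{generating} if the $z_k$ generate $M$ as a von Neumann algebra. Strongly generating hyperstates are generating.

A \textbf{W$^*$-extension} $(\CA,\varphi_\CA)$ of $(M,\tau)$ consists of a von Neumann algebra $\CA\supset M$ and a faithful normal state $\varphi_\CA$ extending $\tau$. Let $\xi_\CA\in L^2(\CA,\varphi_\CA)$ be the cyclic and separating vector, and put $\|a\|_{\varphi_\CA}=\|a\xi_\CA\|$. We use the following standard facts \cite{Tak03} about the modular operator $\Delta_\CA$ and the modular group $\sigma^\CA$. The operator $\Delta_\CA$ is positive, self-adjoint and injective, the subspace $\CA\xi_\CA$ is a core for $\Delta_\CA^{1/2}$, the automorphisms $\sigma_t^\CA$ preserve $\varphi_\CA$, and
$$\|\Delta_\CA^{1/2}a\xi_\CA\|=\|a^*\xi_\CA\|,\qquad \Delta_\CA^{it}a\xi_\CA=\sigma_t^\CA(a)\xi_\CA\qquad(a\in\CA).$$
Every $\sigma^\CA$-invariant von Neumann subalgebra is the range of a $\varphi_\CA$-preserving conditional expectation \cite[Theorem IX.4.2]{Tak03}.

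\subsection{Multiplicative domains}\label{sub:mult}
Let $\CP:(\CA,\varphi_\CA)\to(\CB,\varphi_\CB)$ be a ucp map preserving faithful normal states. It is normal: if $a_i\uparrow a$, then $\CP(a)-\sup_i\CP(a_i)$ is positive and is annihilated by $\varphi_\CB$. We recall two facts from \cite{Cho74}. First, $\CP(x)^*\CP(x)\leq\CP(x^*x)$ for all $x$ (the Schwarz inequality). Second, equality holds for both $x$ and $x^*$ exactly when $x$ belongs to
$$\mult(\CP)=\{x\in\CA:\CP(ax)=\CP(a)\CP(x),\ \CP(xa)=\CP(x)\CP(a)\text{ for all }a\in\CA\}.$$
Since $\varphi_\CB$ is faithful, it follows that
\begin{equation}\label{eq:mult}
\|\CP(x)\|_{\varphi_\CB}=\|x\|_{\varphi_\CA}\ \text{ and }\ \|\CP(x)^*\|_{\varphi_\CB}=\|x^*\|_{\varphi_\CA}\quad\Longrightarrow\quad x\in\mult(\CP).
\end{equation}
The set $\mult(\CP)$ is a von Neumann subalgebra. On it, $\CP$ is a normal $*$-homomorphism, and it is injective because it preserves faithful states. So for $\CS\subset\mult(\CP)$, the map $\CP$ restricts to a $*$-isomorphism $\mathrm W^*(\CS)\to\mathrm W^*(\CP(\CS))$ of the generated von Neumann algebras.

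\subsection{Entropy}\label{sub:entropy}
Let $\Delta$ be an injective positive self-adjoint operator with spectral measure $E$. For $\xi\in D(\Delta^{1/2})$, set
$$h(\Delta,\xi)=-\int_{(0,\infty)}\log\lambda\ \dd\lag E(\lambda)\xi,\xi\rag\in(-\infty,+\infty].$$
This is well defined because $\log^+\lambda\leq\lambda$. It is nonnegative when $\|\Delta^{1/2}\xi\|=\|\xi\|$, because $-\log\lambda\geq1-\lambda$.

Let $e$ be the projection of $L^2(\CA,\varphi_\CA)$ onto $L^2(M)$. The \textbf{Furstenberg entropy} \cite{DP22} is $-\varphi(e\log\Delta_\CA\,e)$, understood as a spectral integral. In our notation,
\begin{equation}\label{eq:hnc}
h_\varphi(\CA,\varphi_\CA)=\sum_k h(\Delta_\CA,z_k\xi_\CA).
\end{equation}
The terms are nonnegative, since $\tau(z_kz_k^*)=\tau(z_k^*z_k)$.

By a nonsingular $G$-space $(X,\nu_X)$ we mean a standard Borel $G$-space with a quasi-invariant probability measure. Put $r^X_g=\dd(g^{-1}\nu_X)/\dd\nu_X$. Then
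\begin{equation}\label{eq:cocycle}
r^X_{gg'}=(r^X_g\circ g')\,r^X_{g'},\qquad \|(r_g^X)^{1/2}f\|_2=\|f\circ g^{-1}\|_2\quad(f\in L^\infty(X)).
\end{equation}
The map $g\mapsto(r_g^X)^{1/2}\in L^2(X)$ is continuous, by strong continuity of the Koopman representation \cite[Proposition A.6.1]{BHV08}. If $r_g^X$ is regarded as a multiplication operator on $L^2(X)$, the classical Furstenberg entropy is
\begin{equation}\label{eq:hG}
h_\mu(X,\nu_X)=\int_G h(r^X_g,1)\,\dd\mu(g).
\end{equation}
The integrand is again nonnegative.

\subsection{Radon-Nikodym factors}\label{sub:RN}
The \textbf{Radon-Nikodym factor} of a W$^*$-extension \cite{Zho24} is $\CA_\RN=\mathrm W^*(\sigma_t^\CA(M):t\in\R)$. If $\varphi$ is generating, the elements $\sigma_t^\CA(z_k)$ generate $\sigma_t^\CA(M)$ for each $t$, so
\begin{equation}\label{eq:RN}
\CA_\RN=\mathrm W^*\big(\sigma_t^\CA(z_k):t\in\R,\ k\geq1\big).
\end{equation}
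For a nonsingular $G$-space, $X_\RN$ is the $G$-factor given by
$$L^\infty(X_\RN)=\mathrm W^*\big((r_g^X)^{it}:t\in\R,\ g\in G\big).$$
Each $r^X_g$ is measurable with respect to this factor, and so is also the Radon-Nikodym derivative of $g$ on $X_\RN$. In particular, $X$ and $X_\RN$ have the same entropy.

\section{Proofs of main results}

Both theorems follow from the next lemma.

\begin{lemma}\label{lem:key}
For $j=1,2$, let $\Delta_j$ be an injective positive self-adjoint operator on a Hilbert space $H_j$, and let $\xi_j\in D(\Delta_j^{1/2})$, with $\|\xi_1\|=\|\xi_2\|$. Let $P:H_1\to H_2$ be a contraction with $P^*\xi_2=\xi_1$. Suppose that for all $w$ in a core for $\Delta_1^{1/2}$,
\begin{equation}\label{eq:hyp}
Pw\in D(\Delta_2^{1/2})\quad\text{and}\quad\|\Delta_2^{1/2}Pw\|\leq\|\Delta_1^{1/2}w\|.
\end{equation}
Then $h(\Delta_1,\xi_1)\leq h(\Delta_2,\xi_2)$. If these are equal and finite, then $P\Delta_1^{it}\xi_1=\Delta_2^{it}\xi_2$ for all $t\in\R$.
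\end{lemma}

\begin{proof}
Since $\Delta_2^{1/2}$ is closed, \eqref{eq:hyp} holds for all $w\in D(\Delta_1^{1/2})$. For $s>0$, put
$$u_j=(\Delta_j+s)^{-1}\xi_j,\qquad R_j(s)=\lag u_j,\xi_j\rag,$$
and equip $D(\Delta_j^{1/2})$ with the inner product
$$q_j(v,w)=\lag\Delta_j^{1/2}v,\Delta_j^{1/2}w\rag+s\lag v,w\rag.$$
Then $q_j(v,u_j)=\lag v,\xi_j\rag$, and $P$ is a contraction from $q_1$ to $q_2$. Hence
$$q_2(Pu_1,Pu_1)\leq R_1(s),\qquad q_2(Pu_1,u_2)=\lag u_1,P^*\xi_2\rag=R_1(s),\qquad q_2(u_2,u_2)=R_2(s).$$
Expanding the square gives
\begin{equation}\label{eq:square}
s\|Pu_1-u_2\|^2\leq q_2(Pu_1-u_2,\,Pu_1-u_2)\leq R_2(s)-R_1(s).
\end{equation}
Let $E_j$ be the spectral measure of $\Delta_j$. Integrating the identity
$-\log\lambda=\int_0^\infty\big(\frac1{\lambda+s}-\frac1{1+s}\big)\dd s$
against $\lag E_j(\cdot)\xi_j,\xi_j\rag$, we get
$$h(\Delta_j,\xi_j)=\int_0^\infty\Big(R_j(s)-\frac{\|\xi_j\|^2}{1+s}\Big)\dd s.$$
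The integrals may be exchanged because the negative part of the integrand has double integral $\int\log^+\lambda\,\dd\lag E_j(\lambda)\xi_j,\xi_j\rag<\infty$. Together with \eqref{eq:square}, this yields, in $(-\infty,+\infty]$,
\begin{equation}\label{eq:gap}
h(\Delta_2,\xi_2)\geq h(\Delta_1,\xi_1)+\int_0^\infty s\,\big\|P(\Delta_1+s)^{-1}\xi_1-(\Delta_2+s)^{-1}\xi_2\big\|^2\dd s.
\end{equation}
This proves the inequality.

If the entropies are equal and finite, the continuous integrand in \eqref{eq:gap} vanishes. So for each $\eta\in H_2$, the complex measure
\begin{equation}\label{eq:rho}
\rho_\eta=\lag PE_1(\cdot)\xi_1-E_2(\cdot)\xi_2,\eta\rag
\end{equation}
annihilates $(\lambda+s)^{-1}$ for every $s>0$. Differentiating at $s=1$, we see that it annihilates $(\lambda+1)^{-n}$ for every $n\geq1$. These functions span a dense subspace of $C_0([0,\infty))$ by the Stone-Weierstrass theorem, so $\rho_\eta=0$. Integrating $\lambda^{it}$ against $\rho_\eta$ gives $P\Delta_1^{it}\xi_1=\Delta_2^{it}\xi_2$.
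\end{proof}

Fix a normal generating hyperstate $\varphi=\sum_k\lag\,\cdot\,\hat z_k,\hat z_k\rag$.

\begin{theorem}\label{thm:nc}
Let $\CP:(\CA,\varphi_\CA)\to(\CB,\varphi_\CB)$ be a state preserving $M$-bimodular ucp map of W$^*$-extensions. Then $h_\varphi(\CA,\varphi_\CA)\leq h_\varphi(\CB,\varphi_\CB)$. When the right side is finite, the two sides are equal if and only if $\CP$ restricts to a $*$-isomorphism of $\CA_\RN$ onto $\CB_\RN$.
\end{theorem}

\begin{proof}
By the Schwarz inequality, $P(a\xi_\CA)=\CP(a)\xi_\CB$ defines a contraction $P:L^2(\CA,\varphi_\CA)\to L^2(\CB,\varphi_\CB)$. It satisfies \eqref{eq:hyp} on the core $\CA\xi_\CA$, since
$$\|\Delta_\CB^{1/2}Pa\xi_\CA\|=\|\CP(a^*)\xi_\CB\|\leq\|a^*\xi_\CA\|=\|\Delta_\CA^{1/2}a\xi_\CA\|.$$
For $z\in M$ we have $\|z\xi_\CA\|=\|z\xi_\CB\|$. Also $P^*z\xi_\CB=z\xi_\CA$, because $\varphi_\CB(z^*\CP(a))=\varphi_\CB(\CP(z^*a))=\varphi_\CA(z^*a)$ for all $a\in\CA$. Lemma \ref{lem:key} therefore gives
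$$h(\Delta_\CA,z_k\xi_\CA)\leq h(\Delta_\CB,z_k\xi_\CB)$$
for every $k$. Summing over $k$ as in \eqref{eq:hnc} proves the inequality.

Suppose that the two sums are equal and finite. Then they agree term by term, and the lemma gives $P\Delta_\CA^{it}z_k\xi_\CA=\Delta_\CB^{it}z_k\xi_\CB$. As $\xi_\CB$ is separating, this says that
$$\CP(\sigma_t^\CA(z_k))=\sigma_t^\CB(z_k)\qquad(t\in\R,\ k\geq1).$$
For $x=\sigma_t^\CA(z_k)$, the four norms in \eqref{eq:mult} thus all equal $\tau(z_k^*z_k)^{1/2}$, so $x\in\mult(\CP)$. By \eqref{eq:RN}, these elements generate $\CA_\RN$ and their images generate $\CB_\RN$. By Subsection \ref{sub:mult}, $\CP$ restricts to a $*$-isomorphism of $\CA_\RN$ onto $\CB_\RN$.

For the converse, let $\theta:\CA_\RN\to\CB_\RN$ be a $*$-isomorphism obtained by restricting $\CP$. Since $\CB_\RN$ is $\sigma^\CB$-invariant, there is a state preserving conditional expectation $F:\CB\to\CB_\RN$. Then $\theta^{-1}\circ F:\CB\to\CA$ is a state preserving $M$-bimodular ucp map. The first part, applied to this map, gives the reverse inequality.
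\end{proof}

We turn to groups. Fix $\mu\in\prob(G)$ whose support generates a dense subgroup of $G$, and nonsingular $G$-spaces $(X,\nu_X)$ and $(Y,\nu_Y)$.

\begin{theorem}\label{thm:ucpG}
Let $\CP:L^\infty(X)\to L^\infty(Y)$ be a $G$-equivariant ucp map with $\nu_Y\circ\CP=\nu_X$. Then $h_\mu(X,\nu_X)\leq h_\mu(Y,\nu_Y)$. When the right side is finite, the two sides are equal if and only if $\CP$ restricts to a $*$-isomorphism of $L^\infty(X_\RN)$ onto $L^\infty(Y_\RN)$.
\end{theorem}

\begin{proof}
The map $\CP$ extends to a contraction $P:L^2(X)\to L^2(Y)$ with $P^*1=1$. For $g\in G$ and $f\in L^\infty(X)$, equivariance and \eqref{eq:cocycle} give
$$\|(r_g^Y)^{1/2}Pf\|_2=\|P(f\circ g^{-1})\|_2\leq\|f\circ g^{-1}\|_2=\|(r_g^X)^{1/2}f\|_2.$$
Since $L^\infty(X)$ is a core for $(r_g^X)^{1/2}$, Lemma \ref{lem:key} gives $h(r_g^X,1)\leq h(r_g^Y,1)$. Integrating over $g$ as in \eqref{eq:hG} proves the inequality.

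Suppose that the two integrals are equal and finite. By the lemma, the set
$$K=\{g\in G:\CP((r_g^X)^{it})=(r_g^Y)^{it}\text{ for all }t\in\R\}$$
is $\mu$-conull. For $g\in K$, the unitary $(r_g^X)^{it}$ has unitary image, so it lies in $\mult(\CP)$ by \eqref{eq:mult}. Equivariance and the cocycle identity in \eqref{eq:cocycle} now show that $K$ is closed under products and inverses. It is also a closed subset of $G$. Indeed, on both spaces $g\mapsto r_g$ is continuous in measure and $r_g>0$ almost everywhere, so $g\mapsto r_g^{it}$ is continuous in $L^2$. Thus $K$ is a closed subgroup containing the support of $\mu$, and $K=G$. By Subsections \ref{sub:mult} and \ref{sub:RN}, $\CP$ restricts to a $*$-isomorphism of $L^\infty(X_\RN)$ onto $L^\infty(Y_\RN)$.

For the converse, such an isomorphism is equivariant and measure preserving. So $X_\RN$ and $Y_\RN$ have the same entropy, and hence so do $X$ and $Y$.
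\end{proof}

A \textbf{quasi-factor map} is a measurable $G$-equivariant map $\beta:Y\to\prob(X)$ whose barycenter $\int_Y\beta_y\,\dd\nu_Y(y)$ is $\nu_X$.

\begin{theorem}\label{thm:quasi}
Let $\beta:Y\to\prob(X)$ be a quasi-factor map. Then $h_\mu(X,\nu_X)\leq h_\mu(Y,\nu_Y)$. When the right side is finite, the two sides are equal if and only if there is a measure preserving $G$-isomorphism $\beta_\RN:Y_\RN\to X_\RN$ with
\begin{equation}\label{eq:dirac}
(\pi_X)_*\beta_y=\delta_{\beta_\RN(\pi_Y(y))}\qquad\text{for $\nu_Y$-almost every }y.
\end{equation}
\end{theorem}

\begin{proof}
By the barycenter condition, $\CP(f)(y)=\int_Xf\,\dd\beta_y$ is well defined on $L^\infty(X)$ and satisfies $\nu_Y\circ\CP=\nu_X$. It is ucp and equivariant, so Theorem \ref{thm:ucpG} applies. It remains to translate the condition for equality.

By Mackey's point realization theorem \cite{Mac62}, the measure preserving equivariant $*$-isomorphisms $L^\infty(X_\RN)\to L^\infty(Y_\RN)$ are the maps $f\mapsto f\circ\beta_\RN$, where $\beta_\RN:Y_\RN\to X_\RN$ is a measure preserving $G$-isomorphism modulo null sets. The restriction of $\CP$ is this map exactly when
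$$\CP(f\circ\pi_X)=f\circ\beta_\RN\circ\pi_Y\quad\text{almost everywhere}$$
for each bounded Borel function $f$ on $X_\RN$. This identity follows from \eqref{eq:dirac} by integration. It implies \eqref{eq:dirac} on letting $f$ run through the indicators of a countable algebra generating the Borel sets of $X_\RN$.
\end{proof}

\section{A lower bound for the entropy difference}

We now evaluate the remainder in \eqref{eq:gap} by Plancherel's theorem.

\begin{theorem}\label{thm:stab}
Under the hypotheses of Lemma \ref{lem:key},
$$h(\Delta_2,\xi_2)\geq h(\Delta_1,\xi_1)+\frac\pi2\int_\R\big\|P\Delta_1^{it}\xi_1-\Delta_2^{it}\xi_2\big\|^2\frac{\dd t}{\sinh^2\pi t}.$$
Consequently, the inequality of Theorem \ref{thm:C} holds.
\end{theorem}

\begin{proof}
We may assume that the integral in \eqref{eq:gap} is finite, since otherwise $h(\Delta_2,\xi_2)=+\infty$. For $\eta\in H_2$ and $\rho_\eta$ as in \eqref{eq:rho}, put
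$$w(r)=\int\frac{\dd\rho_\eta(\lambda)}{1+\lambda e^{-r}}\qquad(r\in\R).$$
The substitution $s=e^r$ gives
$$\int_\R|w(r)|^2\dd r=\int_0^\infty s\,\big|\lag P(\Delta_1+s)^{-1}\xi_1-(\Delta_2+s)^{-1}\xi_2,\eta\rag\big|^2\dd s<\infty.$$
We have $w'(r)=\int\kappa(r-\log\lambda)\,\dd\rho_\eta(\lambda)$, where $\kappa(r)=1/(4\cosh^2(r/2))$ is the logistic density. Its Fourier transform is $\hat\kappa(t)=\int_\R e^{itr}\kappa(r)\,\dd r=\pi t/\sinh\pi t$. Hence, for almost every $t$,
$$-it\,\hat w(t)=\frac{\pi t}{\sinh\pi t}\int\lambda^{it}\,\dd\rho_\eta(\lambda),$$
and Plancherel's theorem gives
$$\int_\R|w(r)|^2\dd r=\frac\pi2\int_\R\big|\lag P\Delta_1^{it}\xi_1-\Delta_2^{it}\xi_2,\eta\rag\big|^2\frac{\dd t}{\sinh^2\pi t}.$$
The vectors paired with $\eta$ depend continuously on $s$ and $t$, so they lie in a separable closed subspace. Summing over an orthonormal basis of this subspace identifies the integral in \eqref{eq:gap} with the remainder in the statement.

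For Theorem \ref{thm:C}, take $\xi_1=z_k\xi_\CA$ and $\xi_2=z_k\xi_\CB$ as in the proof of Theorem \ref{thm:nc}, and sum over $k$.
\end{proof}

\end{document}
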